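\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\St}{{\rm St}}
\newcommand{\id}{{\rm id}}
\newcommand{\eps}{\varepsilon}
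\newcommand{\oo}{\overline}
\newcommand{\noin}{\noindent}

\begin{document}

\title{Structure and semisimple deformation of\\
the $p$-permutation category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noin We determine, by quiver and relations, the category whose objects
are the finite groups and whose morphisms are the complex linear
combinations of $p$-permutation bimodules. All its blocks are Morita
equivalent to one explicit Koszul category, which does not depend on $p$.
We also construct a deformation of the $p$-permutation category over
$\ZZ[t]$, and we find exactly which non-zero complex values of $t$ make it
semisimple. That solves a problem raised by Barker and \"{O}\u{g}\"{u}t.
The method is to pass to a twisted category of $p$-groups with an operator,
and then to examine a trace form whose elementary divisors have only
simple zeros.

\smallskip
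\noin 2020 {\it Mathematics Subject Classification:}
Primary 20C20, Secondary 19A22, 16G30, 18B10.

\smallskip
\noin {\it Keywords:} $p$-permutation functor, semisimple deformation,
twisted category algebra, mixed complex, hereditary order.
\end{abstract}

\section{Introduction}

We shall be comparing two categories. The first comes from modular
representation theory. Let $k$ be an algebraically closed field of prime
characteristic $p$. For a finite group $G$, a {\bf $p$-permutation
$kG$-module} is a direct summand of a finite-dimensional permutation
module. The objects of the {\bf $p$-permutation category} $\cT$ are the
finite groups. The group $\cT(F,G)$ of morphisms $F \leftarrow G$ is the
Grothendieck group, with respect to direct sums, of the $p$-permutation
$k[F {\times} G]$-modules, viewed as $kF$-$kG$-bimodules. Composition is
tensor product. We write $R\cT$ for the extension of coefficients to a
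commutative ring $R$. A {\bf $p$-permutation functor} is a linear functor
from $\CC\cT$ to complex vector spaces. The complexified trivial source
rings form such a functor, and so do the complexified character rings.

The second category needs only linear algebra. For a set $I$, let
$\NN^{(I)}$ be the set of finitely supported families $a = (a_i : i \in I)$
of non-negative integers. An {\bf $I$-fold mixed complex} is an
$\NN^{(I)}$-graded complex vector space with operators $\xi_i$ and $\eta_i$
which respectively raise and lower the $i$-th coordinate of the degree
by $1$, such that
$$\xi_i^2 = \eta_i^2 = \xi_i \eta_i + \eta_i \xi_i = 0$$
and such that operators with different indices commute. When $|I| = 1$,
these are the mixed complexes of Kassel \cite{Kas87}. We let $\cM^I$ be the
linear category on $\NN^{(I)}$ with those generators and relations. Its
modules are the $I$-fold mixed complexes. Our main result, proved in
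Section 8, is as follows.

\begin{thm}
\label{1.1}
The category of $p$-permutation functors is equivalent to the product of
a countably infinite family of copies of the category of $\NN$-fold mixed
complexes.
\end{thm}

Thus, the simple functors in any one block can be written as $S_a$, with
$a \in \NN^{(\NN)}$. Let $P_a$ be the projective cover of $S_a$, and put
$|a - a'| = \sum_i |a_i - a'_i|$. The theorem and a calculation in
Section 6 give all the Cartan invariants and all the extension groups
between simple functors.

\begin{cor}
\label{1.2}
The multiplicity of $S_{a'}$ in $P_a$ is zero unless $|a_i - a'_i| \leq 1$
for all $i$. In that case it is $2^m$, where $m$ is the number of $i$ with
$a_i = a'_i > 0$. Each block is Koszul, in the sense that the minimal
projective resolution of every $S_a$ is linear. The space
${\rm Ext}^n(S_a, S_{a'})$ has dimension $1$ when $n = |a - a'|$, is
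infinite-dimensional when $n - |a - a'|$ is positive and even, and is zero
otherwise.
\end{cor}

The study of $\CC\cT$ was begun by Ducellier \cite{Duc16}. Later work has
concentrated on the subcategory $\cT^\Delta$ spanned by the {\bf diagonal}
bimodules, that is, the $p$-permutation bimodules which are projective on
each side. Bouc--Y{\i}lmaz \cite{BY22} showed that $\CC\cT^\Delta$ is
semisimple. The whole category $\CC\cT$ is not. Barker--\"{O}\u{g}\"{u}t
\cite{BO20a}, \cite{BO20b} studied deformations of the biset category and
the fibred biset category. In \cite[Section 1]{BO20a}, they raised the
problem of restoring semisimplicity to the $p$-permutation category by a
deformation. The next theorem, also proved in Section 8, solves it.

\begin{thm}
\label{1.3}
There is a $\ZZ[t]$-linear category $\cT_t$, with morphism modules
$\ZZ[t] \otimes \cT(F,G)$, whose composition agrees with that of $\cT$ when
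$t = 1$ and also when either factor is diagonal. Specialize $t$ to a
non-zero complex number. Then every block of $\CC\cT_t$ is Morita
equivalent to $\cM^I$ for some countable, possibly empty, set $I$.
Furthermore, $\CC\cT_t$ is locally semisimple if and only if $t \neq 1/p$
and $t$ is not of the form $\zeta p^n$ with $\zeta$ a root of unity and
$n \in \NN$.
\end{thm}

One purpose suggested in \cite{BO20a} for such a deformation was to obtain
a theory of decomposition numbers. Since $\cT_t$ is integral, that can be
done in every characteristic.

\begin{cor}
\label{1.4}
For any prime $r$, possibly equal to $p$, the category $\FF_r\cT$ is the
reduction modulo $r$ of a $\ZZ$-free category with locally semisimple
complexification. In particular, the Cartan matrix of any finite full
subcategory of $\oo{\FF}_r\cT$ is $D^{\rm T} D$, where $D$ is the associated
decomposition matrix.
\end{cor}

The interest in $\cT$ comes from block theory. A block $b$ of $kG$ gives an
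idempotent $[kGb]$ of $\cT$, and blocks that are $p$-permutation equivalent
in the sense of Boltje--Xu \cite{BX08} give associate idempotents. In the
terminology of \cite{BY22}, two blocks are {\bf functorially equivalent}
over $R$ when their idempotents are associate in $R\cT^\Delta$. We shall
see in Section 9 that, over the usual coefficient rings, the restriction to
diagonal bimodules is redundant.

\begin{thm}
\label{1.5}
Let $R$ be a field or a complete discrete valuation ring. Two blocks of
finite groups give associate idempotents of $R\cT$ if and only if they are
functorially equivalent over $R$.
\end{thm}

Most of the work takes place in a twisted category $\Lambda$, defined in
Section 2. It is an instance of a construction of Knop \cite{Kno07}, whose
semisimplicity criterion also applies to it. Our concern is with its
structure when that criterion fails. The passage from $\cT$ to $\Lambda$
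is modelled on the treatment of bisets in Boltje--Danz \cite{BD13} and
\cite[Section 9]{BO20a}. The idempotents in Section 3 are adapted from
Bouc's decomposition of $p$-biset functors according to atoric groups
\cite{Bou18}. For $|I| = 1$, the category $\cM^I$ is familiar from the work
of Martin \cite{Mar96} on partition algebras and Comes--Ostrik \cite{CO11}
on Deligne's category. We reach it by another route, in Section 5,
borrowing from the integral theory of blocks of defect one, as in Plesken
\cite{Ple83} and Geck \cite{Gec92}. That argument passes through a
deformation even when the conclusion concerns only the undeformed category.

\section{Cocycle deformation of the category of pairs}

We fix some conventions and then define $\Lambda$.

Each of our categories may be replaced by a small skeleton and regarded as
an algebra, usually without a unity element. It is {\bf locally
semisimple} when the algebra of every finite full subcategory is
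semisimple. Its {\bf centre} is the ring of natural endomorphisms of the
identity functor. Central idempotents cut out direct factors, and an
indecomposable direct factor is called a {\bf block}. For a linear category
$\cC$, let $\widehat{\cC}$ be the category obtained by adjoining finite
direct sums and images of idempotents. We call $\cC$ and $\cC'$ {\bf Morita
equivalent} when $\widehat{\cC}$ and $\widehat{\cC}'$ are equivalent. Their
module categories are then equivalent. If some idempotents generate $\cC$
as a two-sided ideal, then $\cC$ is Morita equivalent to the full
subcategory of $\widehat{\cC}$ on their images.

For a subgroup $U \leq F {\times} G$, we use the notation of \cite{BO20a}.
The projections of $U$ are ${}^\bullet U \leq F$ and $U^\bullet \leq G$. Its
intersections with the two factors are ${}_\bullet U \leq F$ and
$U_\bullet \leq G$. Given $U' \leq G {\times} H$, the {\bf star product} is
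$$U * U' = \{ (f,h) : (f,g) \in U, \ (g,h) \in U' \mbox{ for some } g \} \; .$$
Goursat's Theorem says that $U$ is the graph of an isomorphism
${}^\bullet U / {}_\bullet U \leftarrow U^\bullet / U_\bullet$. Either of
those two groups is called the {\bf thorax} of $U$. The thorax of $U * U'$
is isomorphic to a subquotient of the thorax of $U$, and likewise of $U'$.

A {\bf pair} is a finite $p$-group $P$ equipped with an automorphism of
order coprime to $p$. We always write $u$ for the automorphism. {\it
Subgroups of pairs are understood to be $u$-stable, and homomorphisms of
pairs commute with $u$.} The symbol $\mu$ denotes the M\"{o}bius function
of the lattice of such subgroups. A pair is {\bf elementary} when the group
is elementary abelian. By Maschke's Theorem, it is then a semisimple
$\FF_p \langle u \rangle$-module. Let $\cV$ be a set of representatives of
the isomorphism classes of simple elementary pairs. It is countably
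infinite, and $\End(V)$ is a field of order $|V|$ for each $V \in \cV$.

Let $\ell$ be an isomorphism invariant function from pairs to $\CC^\times$
such that $\ell(P) = \ell(N) \ell(P/N)$ whenever $N \unlhd P$. We call
$V \in \cV$ {\bf critical} when $\ell(V) = |V|^n$ for some $n \in \NN$.
The case that we shall apply to $\cT$ is
$$\ell_t(P) = |C_P(u)| \, t^{\log_p |P|} \; .$$
This is multiplicative because fixed points of coprime automorphisms lift
along epimorphisms.

We define $\Lambda$ to be the $\CC$-linear category whose objects are the
pairs, where $\Lambda(P,Q)$ has a basis of elements $s_U$ indexed by the
subgroups $U \leq P {\times} Q$, and
$$s_U s_{U'} = \ell(U_\bullet \cap {}_\bullet U') \, s_{U * U'} \; .$$
Associativity holds by the argument in \cite[Section 2]{BO20a}. Indeed,
consider the pair
$$\{ (g,h) : (1,g) \in U, \ (g,h) \in U', \ (h,1) \in U'' \} \; .$$
Its second projection has kernel $U_\bullet \cap {}_\bullet U'$ and image
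$(U * U')_\bullet \cap {}_\bullet U''$. Its first projection has kernel
$U'_\bullet \cap {}_\bullet U''$ and image
$U_\bullet \cap {}_\bullet (U' * U'')$. So its $\ell$-value is the
coefficient for both bracketings of $s_U s_{U'} s_{U''}$. Since
$\Lambda(1,1) = \CC$, the trivial pair lies in a single block, which we
call the {\bf principal block}.

Write $\Phi(P)$ for the Frattini subgroup of $P$, and $\Omega Z(P)$ for the
group of central elements of order dividing $p$. After Bouc \cite{Bou18},
we call $P$ {\bf atoric} when $\Omega Z(P) \leq \Phi(P)$.

\begin{lem}
\label{2.1}
Every pair has the form $A {\times} E$ with $A$ atoric and $E$ elementary.
\end{lem}

\begin{proof}
Given $P$, let $E$ be a complement to $\Phi(P) \cap \Omega Z(P)$ in
$\Omega Z(P)$. Let $A / \Phi(P)$ be a complement to the image of $E$ in
$P / \Phi(P)$. Then $P = A {\times} E$ and $\Phi(A) = \Phi(P)$. Comparing
orders, $\Omega Z(A) = \Phi(P) \cap \Omega Z(P)$.
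\end{proof}

\section{Reduction to linear relations}

In this section, we express $\Lambda$ in terms of some categories built
from vector spaces, one for each element of $\cV$.

Let $A$ be atoric and $E$ elementary. Put $Z = \Omega Z(A)$ and
$B = A / \Phi(A)$. For $N \leq Z$ and $\Phi(A) \leq S \leq A$, we define an
endomorphism of $A {\times} E$ by
$$j_{S,N} = \ell(N)^{-1} s_U \; , \qquad
  U = \{ (zy, v, y, v) : z \in N, \ y \in S, \ v \in E \} \; .$$
It factorizes through $(S/N) {\times} E$. Since $Z \leq \Phi(A)$, we have
$j_{S,N} \, j_{S',N'} = j_{S \cap S', NN'}$. By M\"{o}bius inversion, the
element
$$\eps_{A,E} = \sum_{S,N} \mu(S,A) \mu(1,N) \, j_{S,N}$$
is an idempotent which annihilates every $j_{S,N}$ except for the identity
$j_{A,1}$. The morphism $\id - \eps_{A,E}$ is a sum of morphisms
factorizing through pairs smaller than $A {\times} E$. So, by
Lemma \ref{2.1} and induction on the order, the idempotents $\eps_{A,E}$
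generate $\Lambda$ as a two-sided ideal.

Now let $A'$ be atoric and $E'$ elementary. We call a subgroup
$U \leq A {\times} E {\times} A' {\times} E'$ {\bf full} when it projects
onto $A$ and onto $A'$ and meets each of those two factors trivially.

\begin{lem}
\label{3.1}
The element $\eps_{A,E} \, s_U \, \eps_{A',E'}$ is zero unless $U$ is full.
As $U$ runs over the full subgroups, these elements are linearly
independent.
\end{lem}

\begin{proof}
If the projection of $U$ to $A$ is proper, then it lies in a proper
subgroup $S \geq \Phi(A)$, and $s_U = j_{S,1} s_U$. If the projection is
onto, then $U \cap A$ is normal in $A$. When $U \cap A$ is also
non-trivial, so is $N = U \cap Z$, and $s_U = j_{A,N} s_U$. In both cases,
$\eps_{A,E} s_U = 0$. The same applies on the right.

The product $j_{S,N} s_U j_{S',N'}$ is a multiple of a basis element whose
subgroup contains $N$ and $N'$ and projects into $S$ and $S'$. That
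subgroup cannot be full unless both outer factors are identities. So
$\eps_{A,E} s_U \eps_{A',E'} - s_U$ involves no full subgroups.
\end{proof}

When $A' = A$, we call $U$ {\bf linear} provided
$$\{ (y,1,y,1) : y \in \Phi(A) \} \leq U \leq
  \{ (zy, v, y, v') : z \in Z, \ y \in A, \ v \in E, \ v' \in E' \} \; .$$

\begin{lem}
\label{3.2}
If $U$ is full, then there is an isomorphism $\alpha : A \leftarrow A'$
such that $U$ becomes linear when $A'$ is identified with $A$ via $\alpha$.
\end{lem}

\begin{proof}
Let $K$ and $K'$ be the kernels of the projections from $U$ to $A$ and
$A'$. Since $\Phi(U) \leq \Phi(A) {\times} \Phi(A')$, we have
$K \cap \Phi(U) \leq U \cap A' = 1$. So $K$ is central in $U$ and
elementary. The same holds for $K'$. Therefore the image of $K'$ in $A$
lies in $Z \leq \Phi(A)$, whence $K' \leq K \Phi(U)$. By symmetry,
$K \Phi(U) = K' \Phi(U)$. Let $C / \Phi(U)$ be a complement to
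$K \Phi(U) / \Phi(U)$ in $U / \Phi(U)$. Then
$U = C {\times} K = C {\times} K'$. So $C$ projects isomorphically to both
$A$ and $A'$, and that defines $\alpha$. The subgroup $\Phi(C)$ is the
graph of the restriction of $\alpha$ to $\Phi(A')$, giving the first
required inclusion. The second holds because $U = CK'$ and $K'$ projects
into $Z$.
\end{proof}

Let $\Lambda_A$ be the category whose objects are the elementary pairs,
with morphism spaces $\eps_{A,E} \Lambda \eps_{A,E'}$. By the two lemmas,
$\Lambda$ is Morita equivalent to $\bigoplus_A \Lambda_A$, where $A$ runs
over the atoric pairs up to isomorphism.

Fix $A$. The homomorphism sending $(zy, v, y, v')$ to
$(y \Phi(A), z, v, v')$ identifies the linear subgroups with the submodules
of $B \oplus Z \oplus E \oplus E'$. In additive notation,
\begin{equation}
\label{lin}
\begin{split}
U * U' & = \{ (b, z + z', v, v'') : (b,z,v,v') \in U, \
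  (b,z',v',v'') \in U' \} \; , \\
U_\bullet \cap {}_\bullet U' & = \{ (z, v') : (0,-z,0,v') \in U, \
  (0,z,v',0) \in U' \} \; .
\end{split}
\end{equation}
So the linear subgroups span a category $\cL$ on the elementary pairs. It
contains each $j_{S,N}$, the associated submodule being the sum of
$S / \Phi(A)$, $N$ and the diagonal of $E \oplus E$. Formulas (\ref{lin})
show that $j_{S,N}$ is central in $\cL$. Hence
$\eps = (\eps_{A,E} : E)$ is a central idempotent of $\cL$. We put
$\cD = \eps \cL$. A basis of $\cD$ is indexed by the full submodules,
which are those projecting onto $B$ and meeting $Z$ trivially. Also, $\cD$
is the quotient of $\cL$ by the span of the other basis elements.

For $\alpha \in \Aut(A)$, the graphs of the maps $\alpha {\times} \id_E$
give a family $s_\alpha$ of automorphisms of the objects of $\Lambda_A$.
Conjugation by $s_\alpha$ acts on $\cD$ through the action of $\alpha$ on
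$B$ and $Z$. Let $\Aut_0(A)$ be the normal subgroup consisting of the
automorphisms that are trivial on both $\Phi(A)$ and $A/Z$. For
$\alpha \in \Aut_0(A)$, the morphisms $s_\alpha$ belong to $\cD$.

\begin{pro}
\label{3.3}
We have $\Lambda_A = \bigoplus_\alpha \cD s_\alpha$, where $\alpha$ runs
over coset representatives for $\Aut_0(A)$ in $\Aut(A)$. Moreover,
$\cD = \bigotimes_{V \in \cV} \cD_V$, where $\cD_V$ is constructed by the
same formulas from the $V$-isotypic parts $B_V$ and $Z_V$, and has the
$V$-isotypic pairs as its objects.
\end{pro}

In the tensor product, the objects are the families $(E_V)$ with almost all
$E_V = 0$. It makes sense because, for almost all $V$, we have
$B_V = Z_V = 0$ and $\cD_V(0,0) = \CC$.

\begin{proof}
In Lemma \ref{3.2}, the subgroup $U$ determines $\alpha$ on $A/Z$. It also
determines $\alpha$ on $\Phi(A)$, the graph being $\Phi(U)$. So the basis
in Lemma \ref{3.1} is partitioned according to the cosets of $\Aut_0(A)$.
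For the second part, every submodule is the direct sum of its isotypic
parts, and that decomposition is respected by (\ref{lin}), by $\ell$ and by
the M\"{o}bius functions.
\end{proof}

\section{The round basis and the trace form}

In this section and the next, we study a single factor $\cD_V$, and we drop
the subscript. Put $q = |V|$. We identify $V$-isotypic pairs with vector
spaces over $\FF_q$. Thus $B$ and $Z$ are now $\FF_q$-spaces, and
$\ell(E) = \lambda^{\dim E}$ with $\lambda = \ell(V)$. The formulas
(\ref{lin}) and the formula for $\eps$ make sense for any unit $\lambda$ of
any commutative $\CC$-algebra $R$. They yield $R$-linear categories
$\cL_R$ and $\cD_R$. We write $d$ for the object $\FF_q^d$.

Put $Y_d = Z \oplus \FF_q^d \oplus B$. A subspace $U$ of
$B \oplus Z \oplus \FF_q^d \oplus \FF_q^{d'}$ determines a linear relation
$$\widetilde{U} = \{ ((z + z', v, b), (z', v', b)) :
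  (b,z,v,v') \in U, \ z' \in Z \} \leq Y_d \oplus Y_{d'} \; .$$
This turns (\ref{lin}) into the usual star product and the usual
intersection. We call a subquotient $S/N$ of $Y_d$ {\bf admissible} when
$Z \leq S$, the space $S$ projects onto $B$, the space $N$ projects to zero
in $B$, and $N \cap Z = 0$. Such a subquotient is isomorphic, compatibly
with the maps from $Z$ and to $B$, to $Y_e$ for a unique $e$, called its
{\bf rank}. By Goursat's Theorem, the full $U$ correspond to the compatible
isomorphisms between admissible subquotients of $Y_d$ and $Y_{d'}$. So we
may speak of the rank of $U$.

If $U$ has rank $e$, then $s_U$ factorizes through the object $e$.
Conversely, by considering thoraxes, a morphism factorizing through $e$
involves only ranks at most $e$. Hence the ideal $\cD_R^{<e}$ generated by
the objects less than $e$ is spanned by the basis elements of rank less
than $e$. Let $G_e$ be the group of compatible automorphisms of $Y_e$.

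\begin{lem}
\label{4.1}
We have $\cD_R(e,e) = RG_e \oplus \cD_R^{<e}(e,e)$. The quotient
$\cD_R(d,e) / \cD_R^{<e}(d,e)$ is a free right $RG_e$-module whose rank
$\kappa(d,e)$ satisfies, as $d$ tends to infinity with $e$ fixed,
$$\log_q \kappa(d,e) = d^2/4 + (\dim B + \dim Z + e) \, d/2 + O(\log d) \; .$$
\end{lem}

\begin{proof}
Only the estimate remains to be proved. The number $\kappa(d,e)$ counts the
admissible subquotients $S/N$ of $Y_d$ with rank $e$. Let
$N_0 \leq S_0 \leq \FF_q^d$ be the projections of $N$ and
$S \cap (Z \oplus \FF_q^d)$. Put $i = d - \dim S_0$ and $m = \dim N_0$, so
that $i + m = d - e$. For given $i$ and $m$, the number of such flags is
$q^{im + e(d-e)}$ up to a bounded factor. Each flag comes from
$q^{i \dim B}$ choices of $S$ and $q^{m \dim Z}$ choices of $N$. The
exponent is largest when $i - m$ is bounded, and there are at most $d + 1$
terms.
\end{proof}

A {\bf seed} of rank $e$ is a couple $w = (e,W)$, where $W$ is a simple
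$\CC G_e$-module up to isomorphism. Suppose $R$ is a field. A simple
$\cD_R$-module is determined by any one of its non-zero values, and any
simple $\cD_R(e,e)$-module occurs as such a value \cite[6.2g]{Gre07}. So,
by the lemma, the simple $\cD_R$-modules are indexed by the seeds. The
module with seed $(e,W)$ vanishes at all $d < e$ and has value
$R \otimes W$ at $e$. It is absolutely simple.

Put $U^\circ = \{ (b,-z,v',v) : (b,z,v,v') \in U \}$. The rule
$s_U^\circ = s_{U^\circ}$ defines an antiautomorphism of $\cL_R$ which
fixes $\eps$. We define a linear form $\tau$ on $\cL_R$, zero on morphisms
between distinct objects, and given on endomorphisms by
$$\tau(s_U) = \ell(\{ (b,v) : (b,0,v,v) \in U \}) \; .$$
As in \cite{BD13} and \cite{BO20a}, the {\bf round basis} $\{ t_I \}$ is
defined by $s_U = \sum_{I \leq U} t_I$. Put
$$\varphi(I) = (\lambda - 1)(\lambda - q) \cdots
  (\lambda - q^{\dim I - 1}) \; .$$

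\begin{lem}
\label{4.2}
The form $\tau$ satisfies $\tau(fg) = \tau(gf)$. Given subspaces $I$ and $J$
of $B \oplus Z \oplus \FF_q^d \oplus \FF_q^{d'}$, the value
$\tau(t_I t_J^\circ)$ is $\varphi(I)$ if $I = J$, and is zero otherwise.
\end{lem}

\begin{proof}
Consider the projection of $U \cap U'$ to $B \oplus \FF_q^d$. By
(\ref{lin}), its kernel gives the coefficient in the product
$s_U s_{U'}^\circ$, and its image gives the value of $\tau$ on the
resulting basis element. So $\tau(s_U s_{U'}^\circ) = \ell(U \cap U')$.
Applying this to $U'^\circ$ and $U^\circ$, we obtain the same value for
$\tau(s_{U'}^\circ s_U)$. We have
$\ell(U \cap U') = \sum_{I \leq U \cap U'} \varphi(I)$. Indeed, when
$\lambda = q^n$, this polynomial identity counts the linear maps from
$\FF_q^n$ according to their images. M\"{o}bius inversion finishes the
argument.
\end{proof}

Suppose $R = \CC$ and $\lambda = q^n$. Let $\rho_n(s_U)$ be the matrix, with
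entries $0$ and $1$, of the relation $\widetilde{U}^n$ between the finite
sets $Y_d^n$ and $Y_{d'}^n$. Then $\rho_n$ is a representation of
$\cL_\CC$. It takes $\circ$ to transposition, and its trace is
$|Z|^n \tau$. Its image is closed under conjugate transposition. So the
image is locally semisimple, and the kernel of $\rho_n$ is the radical of
the bilinear form $\tau(fg)$.

\begin{lem}
\label{4.3}
Let $K$ be a field containing $\CC$, with $\lambda \in K$ transcendental
over $\CC$. Then $\cD_K$ is locally semisimple. The simple module $X_w$
with seed $w = (e,W)$ satisfies
$$X_w(d) \cong \big( \cD_K(d,e) / \cD_K^{<e}(d,e) \big)
  \otimes_{\CC G_e} W \; , \qquad \dim X_w(d) = \kappa(d,e) \dim W \; .$$
\end{lem}

\begin{proof}
On any finite full subcategory of $\cL_\CC$, Lemma \ref{4.2} shows that
$\rho_n$ is faithful for large $n$. So the discriminant of the trace form
of the regular representation, a polynomial in $\lambda$, is non-zero at
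$q^n$. Therefore $\cL_K$ and $\cD_K$ are locally semisimple. Hence
$\cD_K(d,e) = \bigoplus_w \Hom_K(X_w(e), X_w(d))$, and $\cD_K^{<e}(d,e)$ is
the sum of the terms where $w$ has rank less than $e$. The formulas follow.
\end{proof}

\section{Chains of simple modules}

We now determine $\cD_\CC$ at an arbitrary parameter
$\lambda_0 \in \CC^\times$. Let $R = \CC[[x]]$, let $K$ be its field of
fractions, and put $\lambda = \lambda_0 + x$. Then $\cD_\CC$ is the
reduction of $\cD_R$ modulo $x$. For a seed $w$, we write $X_w$ and $L_w$
for the simple modules of $\cD_K$ and $\cD_\CC$, respectively.

Let $\cM_R$ be the $R$-linear category on $\NN$ generated by morphisms
$\xi_j : j + 1 \leftarrow j$ and $\eta_j : j \leftarrow j + 1$, subject to
\begin{equation}
\label{rel}
\xi_{j+1} \xi_j = 0 \; , \qquad \eta_j \eta_{j+1} = 0 \; , \qquad
\eta_j \xi_j + \xi_{j-1} \eta_{j-1} = x \, \id_j \; .
\end{equation}
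Here the subscripts indicate position, and the term
$\xi_{-1} \eta_{-1}$ is zero. The reduction $\cM$ of $\cM_R$ modulo $x$ is
the category $\cM^I$ with $|I| = 1$.

\begin{thm}
\label{5.1}
Every block of $\cD_R$ is Morita equivalent to $R$ or to $\cM_R$. Blocks of
the second kind occur only when $\lambda_0 = q^n$ for some $n \in \NN$. The
seeds $w_0, w_1, \ldots$ in such a block have strictly increasing ranks,
and the reduction of $X_{w_j}$ has composition factors $L_{w_j}$ and
$L_{w_{j+1}}$. If $B = Z = 0$ and $\lambda_0 = q^n$, then the seed of rank
$0$ is the first seed in a block of the second kind.
\end{thm}

The proof occupies the rest of the section. For $w = (e,W)$, choose a
primitive idempotent $i_w$ of $\cD_R(e,e)$ which does not annihilate
$L_w$. The multiplicity $[X_{w'} : L_w]$ of $L_w$ in the reduction of
$X_{w'}$ is the rank of the operator $i_w$ on $X_{w'}$. By the description
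of the simple modules, $[X_w : L_w] = 1$, and $[X_{w'} : L_w] = 0$ for any
other $w'$ of rank at least $e$.

Fix a bound $c$, and let $\cO$ be the algebra of the full subcategory of
$\cD_R$ on the objects $d \leq c$. We consider the seeds of rank at most
$c$, and we use the same symbols for the restricted modules. By
Lemma \ref{4.3}, $\cO$ is an $R$-order in $\prod_w \End_K(X_w)$. By
Lemma \ref{4.2}, $\tau$ is a non-degenerate trace on that product, so
$$\tau = \sum_w D_w \chi_w$$
where $\chi_w$ is the character of $X_w$ and $D_w \in K^\times$. We have
$\tau(i_w) = \sum_{w'} [X_{w'} : L_w] D_{w'}$, and the left-hand side lies
in $R$. By induction on the rank, {\it $D_w$ belongs to $R$}, and it does
not depend on $c$.

Let $\#$ denote the dual of a lattice with respect to $\tau$. Each
$\varphi(I)$ has valuation at most $1$, and $\cD_R$ is a direct factor of
$\cL_R$. So Lemma \ref{4.2} gives
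\begin{equation}
\label{dual}
x \cO^\# \subseteq \cO \; .
\end{equation}
Choose an $\cO$-lattice in each $X_w$, and let $\cE_w$ be its ring of
$R$-linear endomorphisms. Then $\cO \subseteq \prod_w \cE_w$. Taking
duals, $\prod_w D_w^{-1} \cE_w \subseteq \cO^\#$.

If $\lambda_0$ is not of the form $q^n$, then every $\varphi(I)$ is a unit
and $\cO^\# = \cO$. It follows that $\cO = \prod_w \cE_w$. As $c$ is
arbitrary, the theorem holds in that case.

Henceforth, suppose $\lambda_0 = q^n$. We call $w$ {\bf isolated} when $x$
divides $D_w$. In that case, $\cE_w \subseteq x \cO^\# \subseteq \cO$. So
$\cE_w$ is a direct factor of $\cO$, and $w$ is the only seed in a block
Morita equivalent to $R$. We discard those factors. All the remaining $D_w$
are units.

Choose a composition series for the reduction of each chosen lattice. Let
$\cH_w$ be the stabilizer of that series in $\cE_w$, and put
$\cH = \prod_w \cH_w$. Thus $\cH$ is a hereditary order containing $\cO$.
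It consists of the matrices that are block triangular modulo $x$, and its
radical $J(\cH)$ consists of those that are strictly block triangular
modulo $x$. Put $m_w = \sum_{w'} [X_{w'} : L_w]$.

\begin{lem}
\label{5.2}
We have $J(\cO) = J(\cH)$, and $\cO / J(\cO)$ is the product of the
diagonal subalgebras in
$$\cH / J(\cH) \cong \prod_w \End_\CC(L_w)^{m_w} \; .$$
Each $m_w$ is $1$ or $2$. The ideal $x \cO^\#$ annihilates $L_w$ if and
only if $m_w = 1$.
\end{lem}

\begin{proof}
Since the $D_w$ are units, inspection of the matrices gives
$x \cH^\# = J(\cH)$. Hence, by (\ref{dual}),
$$J(\cH) = x \cH^\# \subseteq x \cO^\# \subseteq \cO \; .$$
The algebra $\cH / J(\cH)$ is the product of the linear endomorphism
algebras of all the composition factors. By Wedderburn's Theorem, the image
of $\cO$ is the specified diagonal subalgebra. That proves the first
sentence.

Modulo $x$, the form $\tau$ induces a non-degenerate form on
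$\cH / J(\cH)$. The space orthogonal to $\cO / J(\cH)$ is
$x \cO^\# / J(\cH)$, so it is contained in $\cO / J(\cH)$. Its component at
$w$ has dimension $(m_w - 1) \dim \End_\CC(L_w)$ and lies in the diagonal
copy of $\End_\CC(L_w)$. The other two sentences follow.
\end{proof}

\begin{lem}
\label{5.3}
The reduction of each $X_w$ has at most two composition factors.
\end{lem}

\begin{proof}
Each $L_{w'}$ occurs once in $X_{w'}$ and at most twice altogether. So the
composition factors $L_1, \ldots, L_r$ of $X_w$, listed in order, are
mutually non-isomorphic. As an $\cO$-$\cO$-bimodule,
$$J(\cH_w) / J(\cH_w)^2 \cong \bigoplus_{j \in \ZZ / r}
  \Hom_\CC(L_j, L_{j+1}) \; .$$
Since $\lambda_0$ is real, we can combine $\circ$ with complex conjugation,
fixing $x$, to obtain a ring antiautomorphism of $\cO$. It fixes the
identity morphisms and the central idempotents of each $\CC G_e$. It
therefore preserves every simple factor of $K\cO$ and every simple factor
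of $\cO / J(\cO)$. By Lemma \ref{5.2}, it preserves $J(\cH_w)$. But it
interchanges the two sides of the displayed bimodule. So
$\Hom_\CC(L_{j+1}, L_j)$ is a summand too. That forces $r \leq 2$.
\end{proof}

We now let $c$ vary. By the two lemmas, the non-isolated seeds fall into
disjoint {\bf chains} $w_0, w_1, \ldots$ of strictly increasing rank. In
each chain, $m_{w_0} = 1$, and the reduction of $X_{w_j}$ has composition
factors $L_{w_j}$ and $L_{w_{j+1}}$, the latter being absent if the chain
stops at $w_j$. Therefore, as virtual representations of $G_d$,
\begin{equation}
\label{alt}
L_{w_0}(d) = \sum_j (-1)^j X_{w_j}(d) \; .
\end{equation}

\begin{lem}
\label{5.4}
Every chain is infinite.
\end{lem}

\begin{proof}
By Lemma \ref{5.2}, $L_{w_0}(d)$ is zero or a simple module for the
quotient of $\cD_\CC(d,d)$ by the radical of $\tau$. By Lemma \ref{4.2},
the dimension of that quotient is at most the number of subspaces of
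$B \oplus Z \oplus \FF_q^{2d}$ having dimension at most $n$. So
$\dim L_{w_0}(d) \leq q^{O(d)}$. If the chain were finite then, by
Lemmas \ref{4.1} and \ref{4.3}, the last term of (\ref{alt}) would dominate
the others for large $d$. The dimension of the right-hand side would have
absolute value $q^{d^2/4 + O(d)}$, a contradiction.
\end{proof}

We complete the proof of Theorem \ref{5.1}. There are no non-zero morphisms
between idempotents $i_w$ belonging to different chains. Fix a chain, and
write $i_j = i_{w_j}$. For large $c$, the corner of $\cH_{w_j}$ cut out by
$i_j + i_{j+1}$ is isomorphic to
$$\left[ \begin{array}{cc} R & xR \\ R & R \end{array} \right] \; .$$
Its off-diagonal entries belong to $\cO$, by Lemma \ref{5.2}. So
$i_{j+1} \cO i_j$ and $i_j \cO i_{j+1}$ are free of rank $1$, with
generators $\xi_j$ and $\eta_j$ which annihilate every $X_w$ except
$X_{w_j}$, and whose two products act there as $x i_j$ and $x i_{j+1}$.
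Relations (\ref{rel}) follow. By the same lemma, $i_0 \cO i_0 = R i_0$,
while $i_{j+1} \cO i_{j+1}$ is the subring of $R {\times} R$ where the two
coordinates are congruent modulo $x$. Also, $i_j \cO i_{j'} = 0$ when
$|j - j'| \geq 2$. So the elements $i_j$, $\xi_j$, $\eta_j$, $\xi_j \eta_j$
form an $R$-basis for the category on the $i_j$. The corresponding elements
span $\cM_R$. Hence the two categories are isomorphic.

Finally, if $B = Z = 0$ and $w$ has rank $0$, then
$D_w = \tau(\id_0) = 1$. So $w$ is not isolated, and it must begin its
chain. \hfill $\Box$

\section{Classification of the blocks}

We reassemble the factors $\cD_V$. To do so, we need to control the action
of $\Aut(A)$.

\begin{lem}
\label{6.1}
In the setting of Section 5, let a finite group $\Gamma$ act linearly on
$B$ and $Z$, and hence on $\cD_\CC$. Let $\cB$ be a $\Gamma$-stable block.
Then each $\gamma \in \Gamma$ acts on $\cB$ as conjugation by a family
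$c_\gamma$ of automorphisms of the objects, and the families can be chosen
so that $c_\gamma c_{\gamma'} \in \CC^\times c_{\gamma \gamma'}$.
\end{lem}

\begin{proof}
For a block Morita equivalent to $\CC$, this is clear. Otherwise, $\gamma$
lifts to an $R$-linear automorphism of the corresponding block of $\cD_R$,
and it induces a self-equivalence of $\widehat{\cM}_R$. The graph of
non-zero morphisms between distinct indecomposable objects is a half-line,
which has no non-trivial automorphisms. So, up to isomorphism of functors,
$\gamma$ fixes the objects of $\cM_R$ and multiplies $\xi_j$ and $\eta_j$
by units of $R$. By (\ref{rel}) and induction on $j$, those two units are
mutual inverses. Rescaling the objects one after another, we see that
$\gamma$ is isomorphic to the identity functor. Reduction modulo $x$
gives $c_\gamma$.

The elements $c_\gamma c_{\gamma'} c_{\gamma \gamma'}^{-1}$ form a
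$2$-cocycle with values in the units of the centre of $\cB$. That centre is
the centre of $\cM$, namely $\CC \oplus J$, where
$J = \prod_j \CC \xi_j \eta_j$ and $J^2 = 0$. Its unit group is
$\CC^\times {\times} (1 + J)$. Since $H^2(\Gamma, J) = 0$, we can adjust the
$c_\gamma$ so that the cocycle has values in $\CC^\times$.
\end{proof}

\begin{thm}
\label{6.2}
The category $\Lambda$ is a direct sum of countably many blocks. Each block
is Morita equivalent to $\cM^I$, where $I$ is a cofinite subset of the set
of critical elements of $\cV$. For the principal block, $I$ is the set of
all critical elements.
\end{thm}

\begin{proof}
Fix an atoric pair $A$ and return to the notation of Section 3. The blocks
of $\cD$ have the form $\cB = \bigotimes_V \cB_V$, where $\cB_V$ is a block
of $\cD_V$ and, for almost all $V$, we have $B_V = Z_V = 0$ and $\cB_V$
contains the object $0$. Let $I$ be the set of $V$ such that $\cB_V$ is
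Morita equivalent to $\cM$. By Theorem \ref{5.1}, $I$ is a cofinite subset
of the set of critical elements. Forming tensor products of the idempotents
$i_w$, almost all of them equal to $\id_0$, we see that $\cB$ is Morita
equivalent to $\cM^I$. When $A = 1$, we have $\Lambda_A = \cD$, and the
last sentence of the theorem follows.

In general, $\Aut(A)$ permutes the blocks of $\cD$. The stabilizer $\Gamma$
of $\cB$ contains $\Aut_0(A)$. The block idempotents in the orbit of $\cB$
are conjugate in $\Lambda_A$, and their sum is central. By
Proposition \ref{3.3}, the direct factor of $\Lambda_A$ cut out by that sum
is Morita equivalent to
$$\cB' = \bigoplus_{\gamma \in \Gamma / \Aut_0(A)} \cB s_\gamma \; .$$

Consider the skew group category $\cB \rtimes \Gamma$. As $\alpha$ runs
over $\Aut_0(A)$, the elements $s_\alpha^{-1} \alpha$ form a group which
centralizes $\cB$ and is normalized by $\Gamma$. Their average is a central
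idempotent. Sending $\gamma$ to $s_\gamma$ identifies the corresponding
direct factor of $\cB \rtimes \Gamma$ with $\cB'$.

We apply Lemma \ref{6.1} to each $\cB_V$, taking $c_\gamma = 1$ when
$B_V = Z_V = 0$, and we again write $c_\gamma$ for the tensor product. The
elements $c_\gamma^{-1} \gamma$ centralize $\cB$ and span a twisted group
algebra of $\Gamma$ over $\CC$. That algebra is a product of matrix
algebras, and $\cB \rtimes \Gamma$ is its tensor product with $\cB$. So
every block of $\cB \rtimes \Gamma$, and hence of $\cB'$, is Morita
equivalent to $\cB$.
\end{proof}

\begin{pro}
\label{6.3}
The assertions of Corollary \ref{1.2} hold for the simple modules $S_a$ and
the projective modules $P_a = \cM^\NN(-,a)$ of $\cM^\NN$.
\end{pro}

\begin{proof}
The dimension of $\cM(j,j')$ is $2$ if $j = j' > 0$, is $1$ if $j = j' = 0$
or $|j - j'| = 1$, and is $0$ otherwise. Taking products gives the Cartan
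invariants.

For the resolutions, first consider $\cM$, and let $a \in \NN$. Form the
double complex with $P_{a+i-j}$ in position $(i,j) \in \NN^2$, the terms
with negative subscript being zero. The two differentials are right
multiplication by $\xi$ and by $\eta$. We take homology with respect to
$\xi$, using the basis at the end of Section 5. For $j < a$, row $j$ has
homology only at $i = 0$, spanned by the classes of $\id$ and $\eta$. For
$j \geq a$, the homology of row $j$ is spanned by the classes of
$\id \in P_0$ and $\eta \in P_1$. In all cases, the other differential
takes the class of $\id$ in row $j + 1$ to the class of $\eta$ in row $j$.
So the total complex is a linear, hence minimal, resolution of $S_a$. In
it, $P_{a'}$ occurs once in each degree $|a - a'| + 2y$ with $y \in \NN$,
and nowhere else.

For $\cM^\NN$, we take the tensor product of these resolutions, with almost
all factors in degree zero. It is a resolution by the K\"{u}nneth formula
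and passage to a direct limit. Now $P_{a'}$ occurs in degree
$|a - a'| + 2 \sum_i y_i$, once for each $y \in \NN^{(\NN)}$. That gives the
extension groups.
\end{proof}

\section{The principal block}

The results of this section are not needed for Theorem \ref{1.1}. They
show how to find the seeds in a chain. We resume the notation of Section 5,
with $\lambda_0 = q^n$.

\begin{pro}
\label{7.1}
The modules $L_{w_0}$ that begin the chains are the simple summands of
$\eps \rho_n$. There is at least one chain if and only if $\dim B \leq n$
and $\dim Z \leq n$.
\end{pro}

\begin{proof}
The kernel of $\rho_n$ is the radical of $\tau$. By Lemma \ref{5.2} and the
discussion of isolated seeds, that radical annihilates $L_w$ precisely when
$w$ begins a chain. At the object $d$, we have
$$\tau(\eps) = \lambda^d \sum_{S \leq B, \, N \leq Z} \mu(S,B) \mu(0,N)
  \lambda^{\dim S - \dim N}
  = \lambda^{d - \dim Z} \varphi(B) \varphi(Z) \; .$$
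The idempotent matrix $\rho_n(\eps)$ is non-zero if and only if its trace
is non-zero.
\end{proof}

Once $L_{w_0}$ is known, (\ref{alt}) and Lemma \ref{4.3} determine the
seeds $w_j = (e_j, W_j)$ one after another. Let us carry that out when
$B = Z = 0$ and $n \leq 1$. Then $G_d = \GL_d(q)$. We write $1_d$ and
$\St_d$ for its trivial and Steinberg characters, and we use a dot for
parabolic induction.

\begin{pro}
\label{7.2}
Suppose $B = Z = 0$.

\noin {\bf (1)} If $n = 0$, there is one chain, and $W_j = \St_j$.

\noin {\bf (2)} If $n = 1$, there is one chain for each linear character
$\chi$ of $\FF_q^\times$. For $\chi \neq 1$, we have
$W_j = \chi \cdot \St_j$. For $\chi = 1$, we have $W_0 = 1_0$ and
$W_j = 1_1 \cdot \St_j - \St_{j+1}$ when $j \geq 1$.
\end{pro}

\begin{proof}
Parabolic induction makes the product of the character groups of the
$\GL_d(q)$ into a commutative ring. In that ring, $h = \sum_d 1_d$ has
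inverse $\sum_d (-1)^d \St_d$; see Zelevinsky \cite{Zel81}. By
Lemma \ref{4.3}, the family of characters of $X_{(e,W)}$ is
$h \cdot W \cdot h$. So (\ref{alt}) becomes
$\sum_j (-1)^j W_j = h^{-2} \cdot L_{w_0}$. There is no cancellation on the
left, because the ranks are distinct.

The representation $\rho_0$ has character $h$, giving part (1). For
$\dim I \leq 1$, the matrices $\rho_1(t_I)$ are the characteristic
functions of the $\FF_q^\times$-orbits. So the image of $\rho_1$ consists
of all the linear maps commuting with $\FF_q^\times$, and the simple
summands are the $q - 1$ eigenspaces of $\FF_q^\times$. Their characters
are $\chi \cdot h$ for $\chi \neq 1$, together with $(1_0 + 1_1) \cdot h$.
Part (2) follows.
\end{proof}

Now take $\ell = \ell_1$, the case relevant to $\CC\cT$. Then $n = 1$ when
$u$ acts trivially on $V$, and $n = 0$ for every other $V \in \cV$. Consider
the simple module $S_a$ in the principal block of $\Lambda$, where
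$a \in \NN^{(\cV)}$. The smallest pair at which it is non-zero is
$\bigoplus_V V^{e_V}$. Here $e_V = a_V$, except that $e_V = a_V + 1$ when
$u$ acts trivially on $V$ and $a_V > 0$. The value there is the tensor
product of the representations in Proposition \ref{7.2}, with $\chi = 1$.

\section{Deformation of the $p$-permutation category}

We construct $\cT_t$ and prove Theorems \ref{1.1} and \ref{1.3}.

Write $T(G)$ for the Grothendieck group of $p$-permutation $kG$-modules, so
that $\cT(F,G) = T(F {\times} G)$. By Brou\'{e}'s classification
\cite{Bro85}, recalled in \cite[Section 2]{BY24}, a basis of $T(G)$ is
given by the modules $\Ind_{N_G(U)}^G M$, where $U$ runs over the
$p$-subgroups up to conjugacy and $M$ runs over the indecomposable
projective $k[N_G(U)/U]$-modules. Thus $T(G) = \bigoplus_U T(G)_U$, where
$T(G)_U$ is a copy of the Grothendieck group of projective
$k[N_G(U)/U]$-modules. The subgroup $\cT^\Delta(F,G)$ is the sum of those
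$T(F {\times} G)_U$ for which $U$ is {\bf diagonal}, meaning that
${}_\bullet U = U_\bullet = 1$.

Let $X \leq G$ have a normal Sylow $p$-subgroup $U$. Let $\phi$ be an
ordinary character of $X/U$, inflated to $X$. As $X/U$ is a $p'$-group,
$\phi$ is the Brauer character of a $k[X/U]$-module. Inducing to $G$, we
obtain an element $[X,\phi]$ of $T(G)_U$. These elements span $T(G)_U$.
Indeed, by Brauer's Induction Theorem, any projective module is an integer
combination of modules induced from projective modules of nilpotent
subgroups, and those in turn are induced from $p'$-subgroups.

Consider $[X,\phi] \in \cT(F,G)$ and $[Y,\psi] \in \cT(G,H)$, with Sylow
$p$-subgroups $U$ and $U'$. The fibre product of $X$ and $Y$ over $G$ has a
normal Sylow $p$-subgroup, namely the fibre product of $U$ and $U'$. It
maps onto $X * Y$ with kernel $K = X_\bullet \cap {}_\bullet Y$. So
$U * U'$ is a normal Sylow $p$-subgroup of $X * Y$. Taking coinvariants
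under $K$, we obtain the character
$$(\phi * \psi)(f,h) = \frac{1}{|K|} \sum_{g \, : \, (f,g) \in X, \,
  (g,h) \in Y} \phi(f,g) \psi(g,h) \; .$$
For $g \in G$, let ${}^g Y$ and ${}^g \psi$ be the conjugates by $(g,1)$.
Put $K_g = X_\bullet \cap {}_\bullet ({}^g Y)$, and let $p^{v(K_g)}$ be the
$p$-part of $|K_g|$. Letting $g$ run over representatives of the double
cosets $X^\bullet \backslash G / {}^\bullet Y$, we propose the composition
\begin{equation}
\label{def}
[X,\phi] \, [Y,\psi] = \sum_g t^{v(K_g)} \,
  [X * {}^g Y, \, \phi * {}^g \psi] \; .
\end{equation}
At $t = 1$, this is Bouc's formula \cite[Theorem 1.1]{Bou10} for a tensor
product of induced bimodules. The elements $[X,\phi]$ are not linearly
independent, so even the consistency of (\ref{def}) needs proof.

\begin{thm}
\label{8.1}
Formula (\ref{def}) defines a $\ZZ[t]$-linear category $\cT_t$ with
morphism modules $\ZZ[t] \otimes \cT(F,G)$. Its composition agrees with
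that of $\cT$ when $t = 1$ and when either factor is diagonal.
\end{thm}

\begin{proof}
First fix $t \in \CC^\times$. Let $\Sigma(F,G)$ be the complex vector space
with basis elements $s_U^{f,g}$, where $(f,g)$ is a $p'$-element of
$F {\times} G$ and $U$ is a $p$-subgroup normalized by $(f,g)$. We define
$$s_U^{f,g} \, s_{U'}^{g,h} =
  \ell_t(U_\bullet \cap {}_\bullet U') \, s_{U * U'}^{f,h}$$
where the intersection is made into a pair by conjugation with $g$. The
product is zero when the two middle superscripts differ. This
multiplication is associative by the argument in Section 2. The group
$F {\times} G$ acts on $\Sigma(F,G)$ by conjugation. We write
$\oo{\Sigma}(F,G)$ for the fixed subspace, and we use a bar for averaging.
Summing over the $p'$-elements of $X$, put
$$\sigma(X,\phi) = \sum_{(f,g)} \phi(f,g) \, s_U^{f,g} \; , \qquad
  \nu [X,\phi] = \frac{|G|}{|X|} \, \oo{\sigma(X,\phi)} \; .$$
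The coefficient of $s_U^{f,g}$ in $\nu [X,\phi]$ is $1/|F|$ times the value
at $(f,g)$ of the character induced from $\phi$ to
$N = N_{F \times G}(U)$. That character is the character of the projective
$k[N/U]$-module corresponding to $[X,\phi]$. The indecomposable projective
characters form a basis for the functions on the $p'$-classes of $N/U$, and
those classes correspond bijectively to the $p'$-classes of $N$. Therefore
$\nu$ is a well-defined linear isomorphism
$\oo{\Sigma}(F,G) \leftarrow \CC\cT(F,G)$.

Let $(f,h)$ be a $p'$-element. An element $g \in G$ satisfies
$(f,g) \in X$ and $(g,h) \in Y$ if and only if its $p'$-part $g'$ does so
and its $p$-part lies in $U_\bullet \cap {}_\bullet U'$. For given $g'$,
the number of such $g$ is the order of the centralizer of $g'$ in
$U_\bullet \cap {}_\bullet U'$. Also, $\phi(f,g) = \phi(f,g')$ and
$\psi(g,h) = \psi(g',h)$. Comparing with the definition of $\ell_t$, we
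deduce that
$$\sigma(X,\phi) \, \sigma(Y,\psi) =
  |K| \, t^{v(K)} \, \sigma(X * Y, \phi * \psi) \; .$$
Hence
$$\nu [X,\phi] \, \nu [Y,\psi] = \frac{|H|}{|X| \, |Y|} \sum_{g \in G}
  |K_g| \, t^{v(K_g)} \, \oo{\sigma(X * {}^g Y, \phi * {}^g \psi)} \; .$$
The summand depends only on the double coset $X^\bullet g \, {}^\bullet Y$.
By \cite[9.2]{BO20a}, that double coset has
$|X| \, |Y| / (|K_g| \, |X * {}^g Y|)$ elements. So the multiplication
transported from $\oo{\Sigma}$ to $\CC\cT$ is given by (\ref{def}).

We have shown that (\ref{def}) is consistent and associative at every
non-zero complex $t$. Both properties are polynomial identities with
coefficients in free abelian groups, so they hold over $\ZZ[t]$. If $U$ or
$U'$ is diagonal, then every $v(K_g)$ is zero. In particular, $[kG]$ is
still the identity morphism of $G$.
\end{proof}

\begin{thm}
\label{8.2}
Let $t \in \CC^\times$ and $\ell = \ell_t$. Then $\CC\cT_t$ is Morita
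equivalent to a direct factor of $\Lambda$ which contains the principal
block and infinitely many other blocks.
\end{thm}

\begin{proof}
For a pair $P$, put $\pi_P = \sum_{S \leq P} \mu(S,P) s_{\Delta(S)}$, where
$\Delta(S) = \{ (y,y) : y \in S \}$. This is an idempotent annihilating
$s_{\Delta(S)}$ for all $S < P$. Let $[P]$ be its image in
$\widehat{\Lambda}$. By induction on the order, the $\pi_P$ generate
$\Lambda$ as a two-sided ideal. Let ${\rm Inn}(P)$ be the group of
automorphisms of the pair $P$ generated by $u$ and the conjugations by
elements of $C_P(u)$. It acts on $[P]$. Let $\iota_P$ be the idempotent
obtained by averaging that action.

We have $\pi_P s_U \pi_Q = 0$ unless $U$ projects onto both $P$ and $Q$. In
that case, $C_U(u)$ maps onto $C_P(u)$ and $C_Q(u)$. So the group
$C_U(u) {\times} \langle u \rangle$, which stabilizes $U$, maps onto both
${\rm Inn}(P)$ and ${\rm Inn}(Q)$. Averaging over it gives
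$\iota_P s_U \pi_Q = \pi_P s_U \iota_Q$. Thus the $\iota_P$ determine a
central idempotent $\iota$ of $\Lambda$. We shall show that $\iota \Lambda$
is the required direct factor.

Let $G$ be a finite group. Consider the couples $(P,g)$ where $P$ is a
$p$-subgroup and $g$ is a $p'$-element normalizing $P$. Each of them is a
pair. The formula for $\pi_P$, with superscripts $g,g$, gives an idempotent
$\pi_{P,g}$ of $\Sigma(G,G)$. By M\"{o}bius inversion, these idempotents
are mutually orthogonal and
$s_{\Delta(P)}^{g,g} = \sum_{S \leq P} \pi_{S,g}$. Their sum is an identity
morphism, because $s_U^{f,g}$ is fixed on the left and on the right by the
elements associated with the diagonals of its two projections. Moreover,
$$\pi_{P,f} \, \Sigma(F,G) \, \pi_{Q,g} = \pi_P \, \Lambda(P,Q) \, \pi_Q \; .$$
So $\Sigma$ is a full subcategory of $\widehat{\Lambda}$, in which $G$ is
the object $\bigoplus_{(P,g)} [P]$. The group $G$ acts on that object
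through the conjugation isomorphisms, and composition with those
automorphisms is the conjugation action on $\Sigma(F,G)$. Therefore
$\CC\cT_t \cong \oo{\Sigma}$ is the full subcategory of
$\widehat{\Lambda}$ on the fixed summands
$$\oo{G} \cong \bigoplus_{(P,g)} [P]^{N_G(P) \cap C_G(g)}$$
where $(P,g)$ now runs over representatives of the conjugacy classes.

The automorphisms induced by $N_G(P) \cap C_G(g)$ include ${\rm Inn}(P)$.
So each term is a summand of $\iota_P [P]$. Conversely, taking
$G = P \rtimes \langle u \rangle$ and $g = u$, the automorphisms induced
are exactly ${\rm Inn}(P)$, so $\iota_P [P]$ is a summand of $\oo{G}$. That
establishes the Morita equivalence.

Since $\iota_1 = \id_1$, the principal block lies in $\iota \Lambda$. For
any atoric $A$, the algebra $\Lambda(A,A)$ has a one-dimensional
representation taking the graphs of automorphisms to $1$ and the other
basis elements to $0$. It takes $\iota_A \eps_{A,1}$ to $1$. So at least one
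block of $\Lambda_A$ corresponds to a block of $\iota \Lambda$. There are
infinitely many atoric pairs, for instance the cyclic groups of order at
least $p^2$.
\end{proof}

We now prove Theorem \ref{1.3}. By Theorems \ref{6.2}, \ref{8.1} and
\ref{8.2}, every block of $\CC\cT_t$ has the stated form, and $\CC\cT_t$ is
locally semisimple if and only if no element of $\cV$ is critical for
$\ell_t$. If $u$ acts trivially on $V$, then $\ell_t(V) = pt$, and $V$ is
critical precisely when $t = p^{n-1}$ for some $n \in \NN$. Otherwise,
writing $|V| = p^e$, we have $\ell_t(V) = t^e$, and $V$ is critical
precisely when $(t / p^n)^e = 1$ for some $n \in \NN$. Every $e \geq 2$
occurs. The criterion follows.

At $t = 1$, every element of $\cV$ is critical. So all the sets $I$ in
Theorem \ref{6.2} are countably infinite. That proves Theorem \ref{1.1},
and Corollary \ref{1.2} follows from Proposition \ref{6.3}. As an
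illustration, the functor $\CC\cT(-,1)$ of trivial source rings is the
projective functor $P_0$ in the principal block. It is multiplicity-free,
and its composition factors, described at the end of Section 7, are indexed
by the finite subsets of $\cV$. That functor was examined by Ducellier
\cite{Duc16}.

For Corollary \ref{1.4}, we specialize $t$ to the integer $1 + pr$. It is
congruent to $1$ modulo $r$, and it is not a power of $p$. So
Theorem \ref{1.3} gives the first assertion. The factorization of the
Cartan matrix is Brauer reciprocity, applied over a sufficiently large
$r$-modular system.

\section{Associate block idempotents}

We prove Theorem \ref{1.5}.

Let $R$ be a field or a complete discrete valuation ring. Write
$\cC = R\cT$ and $\cC_0 = R\cT^\Delta$. Their morphism modules are finitely
generated over $R$, so the Krull--Schmidt Theorem holds in $\widehat{\cC}$
and in $\widehat{\cC}_0$. We shall show, more generally, that any two
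objects $M$ and $M'$ of $\widehat{\cC}_0$ which become isomorphic in
$\widehat{\cC}$ are already isomorphic in $\widehat{\cC}_0$.

Let $\cI_n(F,G)$ be the sum of those $R \otimes T(F {\times} G)_U$ for which
the thorax of $U$ has order less than $p^n$. By (\ref{def}), $\cI_n$ is an
ideal of $\cC$. We extend it to $\widehat{\cC}$. Note that $\cI_0 = 0$.
Choose $n \in \NN$ such that $\id_M$ and $\id_{M'}$ belong to $\cI_{n+1}$.
We argue by induction on $n$.

The two identity morphisms involve only diagonal $p$-subgroups of order at
most $p^n$. So, by (\ref{def}), any morphism between $M$ and $M'$ involves
only $p$-subgroups $U$ whose two projections have order at most $p^n$. Such
a $U$ either is diagonal or has thorax of order less than $p^n$. Thus every
morphism between $M$ and $M'$, in either direction, is congruent modulo
$\cI_n$ to a morphism of $\widehat{\cC}_0$. It follows that $M$ and $M'$
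are isomorphic in the quotient of $\widehat{\cC}_0$ by
$\cI_n \cap \widehat{\cC}_0$.

Decompose $M$ in $\widehat{\cC}_0$ as $M_1 \oplus M_2$, where $M_2$ collects
the indecomposable summands whose identity morphisms lie in $\cI_n$. Do the
same for $M'$. The indecomposable summands of $M_1$ and $M'_1$ have local
endomorphism rings and survive in the quotient. So they remain
indecomposable there, and any isomorphism between two of them lifts. Hence
$M_1 \cong M'_1$ in $\widehat{\cC}_0$. By cancellation, $M_2 \cong M'_2$ in
$\widehat{\cC}$. If $n = 0$, then $M_2$ and $M'_2$ are zero. Otherwise, the
inductive hypothesis applies to them. The proof of Theorem \ref{1.5} is
complete.

In particular, by \cite[Theorem 10.5]{BY22}, two blocks whose idempotents
are associate in $\CC\cT$ have isomorphic defect groups, the same number of
simple modules and the same number of ordinary irreducible characters.

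\end{document}
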